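# The order of the entropic Ricci curvature of random transpositions and of the Bernoulli–Laplace model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erbar, Maas and Tetali showed that the entropic Ricci curvature of the random transposition walk lies between $4/(n(n-1))$ and $2/(n-1)$, and asked for its order. We prove that the order is $1/(n\log n)$. We also improve their bound for the Bernoulli–Laplace model. We determine the order of the missing term for all $n$ and $k$, and its exact asymptotics when $k=o(n)$.

## 1. Introduction

Let $\Gamma$ be a finite connected graph, with Laplacian $Lf(x)=\sum_{y\sim x}(f_y-f_x)$. Let $\theta(s,t)=\int_0^1s^\alpha t^{1-\alpha}\,d\alpha$ be the logarithmic mean. For functions $\rho>0$ and $\psi$ on the vertices and an edge $e=(x,y)$, write
$$g_e=\psi_x-\psi_y,\qquad \theta_e=\theta(\rho_x,\rho_y),\qquad \ell_e=|\log(\rho_x/\rho_y)|,$$
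and $\partial_i\theta_e=\partial_i\theta(\rho_x,\rho_y)$. Counting each edge once, with either orientation, set
$$\mathcal A=\sum_e\theta_eg_e^2,\qquad 
\mathcal B=\sum_{e=(x,y)}\Big[\tfrac12g_e^2\big(\partial_1\theta_e\,L\rho(x)+\partial_2\theta_e\,L\rho(y)\big)-\theta_eg_e\big(L\psi(x)-L\psi(y)\big)\Big].\tag{1}$$
Let $\kappa(\Gamma)$ be the infimum of $\mathcal B/\mathcal A$ over all positive $\rho$ and nonconstant $\psi$.

The entropic Ricci curvature $\operatorname{Ric}$ of a reversible Markov chain is the best geodesic convexity constant of the entropy in the discrete transport metric [M, Mi, EM]. By [EM, Theorem 4.5], simple random walk on a $d$-regular graph $\Gamma$ has
$$\operatorname{Ric}=\kappa(\Gamma)/d.$$

We study two graphs.

* The Cayley graph $T_n$ of $S_n$ generated by all transpositions has degree $\binom n2$. Its walk is the random transposition model.
* The Johnson graph $J(n,k)$ on the $k$-subsets of $\{1,\dots,n\}$ has degree $k(n-k)$. Its walk is the Bernoulli–Laplace model. By complementation we assume $1\le k\le n/2$.

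### Previous results

Erbar, Maas and Tetali [EMT] proved
$$2\le\kappa(T_n)\le n,\qquad \frac{n+2}2\le\kappa(J(n,k))\le n,\tag{2}$$
where the upper bounds are the spectral gaps. They left the order of $\kappa(T_n)$ as an open question.

Fathi and Maas [FM] treated both models by a different method. They recovered $\kappa(T_n)\ge2$ and asked whether the curvature has the order of the modified log-Sobolev constant, which is $n$ in our normalisation. Conjugacy-invariant walks were studied further in [EHMT], and Pedrotti [P] recovered the Bernoulli–Laplace bound by couplings. To my knowledge, (2) contains the best lower bounds known for either model, and no upper bound $\kappa(T_n)=o(n)$ was known.

### New results

**Theorem A.** *For every $n\ge2$,*
$$2+\frac{(n-2)\log2}{\log n+26}\ \le\ \kappa(T_n)\ \le\ \frac{2n}{\log n}+6 .$$
*Hence the random transposition model satisfies*
$$\frac{2\log 2-o(1)}{n\log n}\le\operatorname{Ric}\le\frac{4+o(1)}{n\log n}.$$

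This answers the question of [EMT], and answers that of [FM] in the negative. We do not determine the leading constant.

**Theorem B.** *Let $1\le k\le n/2$ and $\kappa=\kappa(J(n,k))$.*

1. $\displaystyle \kappa\ge\frac{n+2}2+\frac{n-2}{2(\log n+4)}$.
2. *For each $\varepsilon>0$ there is $C_\varepsilon$, independent of $n$ and $k$, such that*
$$\frac{n-2}{(2+\varepsilon)\log(n/k)+C_\varepsilon}\ \le\ \kappa-\frac n2\ \le\ \inf_{\ell>0}\frac{n+ke^\ell}{2\ell}.$$

*Consequently $\kappa-n/2$ lies between two positive absolute constants times $n/\log(n/k)$, and*
$$\operatorname{Ric}=\frac{n}{2k(n-k)}\Big(1+\frac{1+o(1)}{\log(n/k)}\Big)\qquad\text{as }n/k\to\infty.$$

In particular, as $n\to\infty$, the Bernoulli–Laplace lower bound in (2) is sharp to leading order if and only if $k=o(n)$.

### Method

We start from the decomposition of $\mathcal B$ into diagonal terms and small subgraphs, due to [EMT]. That paper considered using the copies of $S_3$ in $S_n$, but showed that their off-diagonal contribution dominates no positive multiple of $\mathcal A$. We show that this degeneration is slow: each copy contributes at least a constant times $\theta_eg_e^2/(1+\ell_e)$ for each of its edges. The diagonal term grows like $e^{\ell_e}/\ell_e$, and the two balance at $\ell_e\approx\log n$. The Ewens measure shows that this balance is attained.

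Quantitative concavity of $\theta$ was used earlier, for abelian Cayley graphs, in [KLMP].

## 2. Preliminaries

The mean $\theta$ is symmetric, increasing, concave and $1$-homogeneous. Hence
$$s\,\partial_1\theta(s,t)+t\,\partial_2\theta(s,t)=\theta(s,t),\qquad u\,\partial_1\theta(s,t)+v\,\partial_2\theta(s,t)\ge\theta(u,v).\tag{3}$$
For $s\ge t$ and $\ell=\log(s/t)$, direct computation gives
$$\frac{\theta(s,t)}s=\frac{1-e^{-\ell}}\ell\in\Big[\frac1{1+\ell},1\Big],\qquad 
\partial_1\theta+\partial_2\theta=\frac{\theta^2}{st}=w(\ell):=\Big(\frac{\sinh(\ell/2)}{\ell/2}\Big)^2.\tag{4}$$
The function $w$ is increasing on $[0,\infty)$, and $w\ge1$. Write $w_e=w(\ell_e)$. We will often use
$$au^2+bv^2\ge\frac{ab}{a+b}(u-v)^2\qquad(a,b\ge0,\ a+b>0).\tag{5}$$

The identities (6)–(8) below are those of [EMT, Section 3], in our notation. Expanding $L$ in (1) gives $\mathcal B=\sum_x\sum_{y,z\sim x}\beta(x;y,z)$, where
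$$\beta(x;y,z)=\tfrac12(\psi_y-\psi_x)^2\,\partial_1\theta(\rho_x,\rho_y)(\rho_z-\rho_x)+\theta(\rho_x,\rho_y)(\psi_y-\psi_x)(\psi_z-\psi_x).$$

**Diagonal terms.** By (3) and (4), the terms with $y=z$ add up to
$$\mathcal B^{\rm on}=\mathcal A+\frac12\sum_{e=(x,y)}(\rho_x+\rho_y)w_eg_e^2=\sum_e\Big(1+\frac{\sinh\ell_e}{\ell_e}\Big)\theta_eg_e^2.\tag{6}$$
For a subgraph $H$, let $\mathcal B^{\rm off}_H$ be the sum of $\beta(x;y,z)$ over all triples for which $xy$ and $xz$ are distinct edges of $H$.

**Triangles.** Let $z(e)$ be the vertex opposite to $e$ in a triangle. Adding $\beta(x;y,z)$ and $\beta(y;x,z)$ for each edge gives
$$\mathcal B^{\rm off}_\triangle=\frac12\sum_{e\in\triangle}\big(\theta_e+\rho_{z(e)}w_e\big)g_e^2.\tag{7}$$

**Squares.** Let $e=(x,y)$ and $e'=(x',y')$ be opposite edges of the 4-cycle $x,y,y',x'$. Put
$$D(e';e)=\rho_x\,\partial_1\theta_{e'}+\rho_y\,\partial_2\theta_{e'}-\theta_e,\qquad 
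\Phi(e,e')=\theta_e(g_e-g_{e'})^2+D(e';e)\,g_{e'}^2 .$$
Both are nonnegative by (3). We have
$$\beta(x;y,x')+\beta(y;x,y')=\tfrac12g_e^2\big(D(e;e')+\theta_{e'}-\theta_e\big)+\theta_eg_e(g_e-g_{e'}).$$
Summing over the four edges gives
$$\mathcal B^{\rm off}_\square=\frac12\sum_{e\in\square}\Phi(e,e')\ge0.\tag{8}$$

**An elementary bound.** For $n\ge2$, $0<a\le\log 2$, $b>0$ and $\ell\ge0$,
$$\frac{\sinh\ell}\ell+\frac{a(n-2)}{\ell+b}\ge1+\frac{a(n-2)}{\log n+b+1}.\tag{9}$$
This is clear if $\ell\le\ell_0:=1+\log n$. If $\ell>\ell_0$, it follows from the monotonicity of $\sinh\ell/\ell$ and from
$$\sinh\ell_0-\ell_0\ge(e/2-1/e)\,n-1.1\ge a(n-2).$$

## 3. Random transpositions: the lower bound

### 3.1 A concavity estimate

For $0<\eta\le1$, define
$$\varphi(\eta)=\eta\log\eta+(1+\eta)\log\frac2{1+\eta}.$$
Since $\varphi'(\eta)=\log\frac{2\eta}{1+\eta}$, this function is convex and decreases from $\log2$ to $0$. For $\lambda\ge0$, the minimum of $\varphi(\eta)+\lambda\eta$ occurs at $2\eta/(1+\eta)=e^{-\lambda}$. Therefore
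$$\varphi(\eta)+\lambda\eta\ge\log(2-e^{-\lambda})\ge(1-e^{-\lambda})\log2\ge\frac{\lambda\log2}{1+\lambda}.\tag{10}$$

**Lemma 1.** *If $s,t>0$ and $0<s'\le\eta s$ with $\eta\le1$, then*
$$\theta(s+s',2t)-\theta(s,t)-\theta(s',t)\ge\frac{\varphi(\eta)\,\theta(s,t)}{|\log(s/t)|+6}.$$

*Proof.* With $r=s'/s$, the left side equals
$$\int_0^1s^\alpha t^{1-\alpha}\Big[2\Big(\frac{1+r}2\Big)^\alpha-1-r^\alpha\Big]d\alpha .$$
The function $u\mapsto u^\alpha+\alpha(1-\alpha)u\log u$ is concave on $(0,1]$, because its second derivative is $\alpha(1-\alpha)(u^{-1}-u^{\alpha-2})$. Midpoint concavity at $r$ and $1$ shows that the bracket is at least $\alpha(1-\alpha)\varphi(r)\ge\alpha(1-\alpha)\varphi(\eta)$.

Let $I=\int_0^1\alpha(1-\alpha)s^\alpha t^{1-\alpha}d\alpha$. The derivative of $\alpha(1-\alpha)(1-2\alpha)$ is $1-6\alpha(1-\alpha)$. Integration by parts therefore gives
$$\theta(s,t)-6I=-\log(s/t)\int_0^1\alpha(1-\alpha)(1-2\alpha)s^\alpha t^{1-\alpha}d\alpha\le|\log(s/t)|\,I .$$
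So $I\ge\theta(s,t)/(|\log(s/t)|+6)$. ∎

### 3.2 The local inequality

The graph $T_3$ is the complete bipartite graph $K_{3,3}$.

**Proposition 2.** *For $H=K_{3,3}$ and all $\rho>0$ and $\psi$,*
$$\mathcal B^{\rm off}_H\ge\sum_{e\in H}\frac{\log2}{\ell_e+25}\,\theta_eg_e^2 .$$

*Proof.* Let the two sides be $\{x_1,x_2,x_3\}$ and $\{y_1,y_2,y_3\}$, and write $ia$ for the edge $(x_i,y_a)$. Put $r_i=\rho(x_i)$ and $t_a=\rho(y_a)$. After relabelling, and exchanging the sides if necessary, we may assume
$$r_1\ge r_2\ge r_3,\qquad t_1\ge t_2\ge t_3,\qquad \mu:=\theta_{21}\le\theta_{12}.$$
Set $\eta=r_2/r_1$. Monotonicity and homogeneity of $\theta$ give, for every $a$,
$$\theta_{11},\theta_{12},\theta_{21}\ge\mu,\qquad\theta_{2a},\theta_{3a}\le\mu,\qquad\eta\,\theta_{1a}\le\mu.\tag{11}$$

Put $p_i=\psi(x_i)$, $q_a=-\psi(y_a)$ and $G=\sum_ip_i+\sum_aq_a$, so that $g_{ia}=p_i+q_a$. Write $e\perp f$ if the edges $e,f$ are disjoint. When discussing an edge $ia$, we let $\{i,j,k\}=\{a,b,c\}=\{1,2,3\}$.

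**Step 1: an identity.** For $e=ia$, let
$$W_e=(t_b+t_c)\,\partial_1\theta_e+(r_j+r_k)\,\partial_2\theta_e .$$
The four off-diagonal terms $\beta(x_i;y_a,\cdot)$ and $\beta(y_a;x_i,\cdot)$ add up to
$$\tfrac12g_e^2(W_e-2\theta_e)+\theta_eg_e(g_{ib}+g_{ic}+g_{ja}+g_{ka})=\tfrac12W_eg_e^2+G\theta_eg_e,$$
since the sum of the four gradients is $G+g_e$.

For every edge $f$ we have $\sum_{e\perp f}g_e=2(G-g_f)$. Hence
$$Q_f:=\sum_{e\perp f}(g_e+g_f)^2=\sum_{e\perp f}g_e^2+4Gg_f,\qquad\sum_{e\perp f}g_e^2\ge(G-g_f)^2.\tag{12}$$
It follows that
$$4\mathcal B_H^{\rm off}=Q+\sum_e\Delta_eg_e^2,\qquad\text{where } Q=\sum_f\theta_fQ_f,\quad\Delta_e=2W_e-\sum_{f\perp e}\theta_f.\tag{13}$$

**Step 2: the terms $\Delta_e$.** By (3), symmetry and concavity,
$$2W_{ia}\ge2\theta(r_j+r_k,t_b+t_c)\ge\theta(r_j+r_k,2t_b)+\theta(r_j+r_k,2t_c).$$
Thus
$$\Delta_{ia}\ge\sum_{m\in\{b,c\}}\big[\theta(r_j+r_k,2t_m)-\theta_{jm}-\theta_{km}\big].$$
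Every bracket is nonnegative by Lemma 1. If $i\ne1$, one of $r_j,r_k$ is $r_1$ and the other is at most $\eta r_1$. In that case the bracket is at least $\gamma_m\theta_{1m}$, where
$$\gamma_m=\frac{\varphi(\eta)}{\ell_{1m}+6}.$$
Using (12), we obtain
$$\sum_e\Delta_eg_e^2\ge\sum_m\gamma_m\theta_{1m}\sum_{e\perp 1m}g_e^2\ge\sum_m\gamma_m\theta_{1m}(G-g_{1m})^2.\tag{14}$$

**Step 3: the term $Q$.** For $f=ia$, the four numbers $g_e+g_f$ with $e\perp f$ are
$$\tfrac12\big[(G+g_{ia})\pm(p_j-p_k)\pm(q_b-q_c)\big].$$
With $h_{ia}=G+g_{ia}$, this gives $Q_{ia}=h_{ia}^2+(p_j-p_k)^2+(q_b-q_c)^2$. In particular,
$$Q\ge\sum_m\theta_{1m}(G+g_{1m})^2.\tag{15}$$

Next let $Q_*=Q_{11}+Q_{12}+Q_{21}$. Explicitly,
$$Q_*=h_{11}^2+h_{12}^2+h_{21}^2+2(p_2-p_3)^2+(p_3-p_1)^2+2(q_2-q_3)^2+(q_3-q_1)^2 .$$
We compare this with
$$\sum_eg_e^2=G^2+\sum_{i<j}(p_i-p_j)^2+\sum_{a<b}(q_a-q_b)^2 .$$
The inequality $u^2+v^2+(u+v)^2\le\frac52(2u^2+v^2)$ bounds the last two sums together by $\frac52Q_*$. Also,
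$$4G=h_{11}+h_{12}+h_{21}+(p_3-p_1)+(q_3-q_1),$$
so $G^2\le\frac5{16}Q_*$ by Cauchy–Schwarz. Therefore $\sum_eg_e^2\le3Q_*$, and (11) yields
$$Q\ge\mu Q_*\ge\frac\mu3\sum_eg_e^2.\tag{16}$$

**Step 4: conclusion.** In (13), bound $\frac34Q$ by (16), $\frac14Q$ by (15), and the remaining sum by (14). By (5),
$$\tfrac14(G+g)^2+\gamma(G-g)^2\ge\frac{4\gamma}{1+4\gamma}\,g^2 .$$
Hence
$$\mathcal B_H^{\rm off}\ge\frac\mu{16}\sum_eg_e^2+\sum_m\frac{\varphi(\eta)}{\ell_{1m}+6+4\varphi(\eta)}\,\theta_{1m}g_{1m}^2 .$$

If $e$ does not contain $x_1$, then by (11) the coefficient of $\theta_eg_e^2$ is at least $1/16>(\log2)/25$.

If $e$ contains $x_1$, then by (11) and $4\varphi(\eta)<3$ the coefficient is at least
$$\frac\eta{16}+\frac{\varphi(\eta)}{\ell_e+9}\ge\frac{\log2}{\ell_e+25}.$$
The last step is (10) with $\lambda=(\ell_e+9)/16$. ∎

### 3.3 Summation over cosets

Consider two distinct edges $\{x,\tau x\}$ and $\{x,\tau'x\}$ of $T_n$. The coset $\langle\tau,\tau'\rangle x$ induces a square if $\tau$ and $\tau'$ commute, and a copy of $K_{3,3}$ otherwise. In either subgraph, any two distinct adjacent edges determine that same coset. So these subgraphs partition the off-diagonal terms of $\mathcal B$.

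Every edge lies in exactly $n-2$ of the $S_3$-cosets, one for each choice of a third letter. By (6), (8) and Proposition 2,
$$\mathcal B\ge\sum_e\Big(1+\frac{\sinh\ell_e}{\ell_e}+\frac{(n-2)\log2}{\ell_e+25}\Big)\theta_eg_e^2 .$$
Inequality (9) now gives the lower bound in Theorem A.

## 4. Random transpositions: the upper bound

Let $\psi(x)$ be the number of cycles of the permutation $x$, and let $\rho=n^{\psi}$. Write $\mathbb E$ for expectation under the probability measure proportional to $\rho$. This is the Ewens measure with parameter $n$.

Let $N=\binom n2$, and let $s(x)$ be the number of unordered pairs of letters lying in a common cycle of $x$. The transposition of such a pair splits a cycle, and every other transposition merges two cycles. Hence
$$L\psi=2s-N,\qquad L\rho=\rho V,\qquad V:=\Big(n-\frac1n\Big)s-N\Big(1-\frac1n\Big).$$

Orient each edge $e=(x,y)$ so that $y$ is obtained by merging two cycles of $x$, of lengths $a$ and $b$. Then
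$$g_e=1,\qquad s(y)=s(x)+ab,\qquad\theta_e=\rho_x\,\theta(1,1/n),\qquad\frac{\rho_y\,\partial_2\theta_e}{\theta_e}=\frac1{\log n}-\frac1{n-1}.$$
By (3), the contribution of $e$ to $\mathcal B$ in (1) is $\theta_e\big[\frac12V(x)+Kab\big]$, where
$$0<K=2+\frac12\Big(n-\frac1n\Big)\Big(\frac1{\log n}-\frac1{n-1}\Big)\le\frac n{2\log n}+\frac32 .$$

Let $C_i$ be the cycle containing the letter $i$. Summing over edges and using conjugation invariance,
$$\frac{\mathcal B}{\mathcal A}=\frac{\mathbb E[(N-s)V]}{2\,\mathbb E[N-s]}+K\,\mathbb E\big[\,|C_1||C_2|\ \big|\ C_1\ne C_2\big].\tag{17}$$
Since $\sum_xL\rho(x)=0$, we have $\mathbb EV=0$. Therefore $\mathbb E[(N-s)V]=-(n-1/n)\operatorname{Var}(s)\le0$.

For the second term we use the Chinese restaurant construction of the Ewens measure [Pi, Section 3.1]. When $m$ letters have been placed, letter $m+1$ joins a given cycle of length $a$ with probability $a/(n+m)$. It starts a new cycle with probability $n/(n+m)$.

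The event $C_1\ne C_2$ is decided once two letters are placed. On this event, placing letter $m+1$ multiplies the expectation of $|C_1||C_2|$ by $1+2/(n+m)$. Thus
$$\mathbb E\big[\,|C_1||C_2|\ \big|\ C_1\ne C_2\big]=\prod_{m=2}^{n-1}\frac{n+m+2}{n+m}=\frac{2n(2n+1)}{(n+2)(n+3)}\le4 .$$
So (17) is at most $4K\le2n/\log n+6$. This completes the proof of Theorem A. ∎

**Corollary 3.** *Let $\mathcal I(\rho)=\mathcal A(\rho,\log\rho)$ be the Fisher information on $T_n$. Let $c_n$ be the largest constant such that $\mathcal I(e^{tL}\rho)\le e^{-2c_nt}\,\mathcal I(\rho)$ for all $\rho>0$ and $t\ge0$. Then $c_n$ satisfies both bounds of Theorem A.*

*Proof.* Differentiation gives $\frac d{dt}\big|_{t=0}\mathcal I(e^{tL}\rho)=-2\mathcal B(\rho,\log\rho)$. So $c_n$ is the infimum of $\mathcal B/\mathcal A$ over pairs with $\psi=\log\rho$, and $c_n\ge\kappa(T_n)$. The test function used above is a multiple of $\log\rho$, which gives the upper bound. ∎

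Thus the classical Bakry–Émery argument, which bounds the modified log-Sobolev constant below by $2c_n$, loses a factor of order $\log n$ for this chain.

## 5. The Bernoulli–Laplace model

We write $S+i$ and $S-i$ for adding and removing an element. Every edge of $J(n,k)$ has the form $e=(S+i,S+j)$ and lies in $n-2$ triangles. The edges opposite to $e$ in induced squares are
$$e'=(S-p+q+i,\ S-p+q+j),\qquad p\in S,\quad q\notin S+i+j .$$
For these we write $e'\parallel e$.

Two distinct adjacent edges lie either in a unique triangle or in a unique induced square, and not in both. Let $Z_e$ be the sum of $\rho$ over the endpoints of $e$ and their common neighbours. Then (6)–(8) give the identity
$$Y:=2\mathcal B-n\mathcal A=U+F,\qquad U=\sum_eZ_ew_eg_e^2,\qquad F=\sum_e\sum_{e'\parallel e}\Phi(e,e').\tag{18}$$
All summands are nonnegative.

### 5.1 The upper bound

We lift a test pair from the two-point space, whose curvature was computed in [M]. Take $\psi(x)=\mathbf 1_{\{1\in x\}}$ and $\rho=e^{\ell\psi}$.

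Parallel edges have the same gradient. When this gradient is nonzero, they also have the same endpoint values of $\rho$. Hence $F=0$. Every edge with $g_e\ne0$ has $Z_e=ke^\ell+n-k$ and $w_e/\theta_e=(1-e^{-\ell})/\ell$. Therefore
$$\frac{\mathcal B}{\mathcal A}-\frac n2=\frac{(1-e^{-\ell})(ke^\ell+n-k)}{2\ell}\le\frac{n+ke^\ell}{2\ell}.$$

### 5.2 A gain from triangles

**Lemma 4.** *In any triangle,*
$$\sum_e\rho_{z(e)}w_eg_e^2\ge\sum_e\frac{\theta_eg_e^2}{\ell_e+3}.$$

*Proof.* Name the vertices so that $\rho_x\ge\rho_y\ge\rho_z$. From the left side, set aside
$$\rho_zw_{xz}g_{xz}^2\ge\frac{\theta_{xz}g_{xz}^2}{1+\ell_{xz}}\qquad\text{and}\qquad\tfrac12\rho_xg_{yz}^2\ge\tfrac12\theta_{yz}g_{yz}^2 ,$$
where the first inequality follows from (4). These cover the edges $xz$ and $yz$.

Since $w_{xz}\ge w_{xy}$ and $w_{yz}\ge1$, what remains is at least
$$\rho_zw_{xy}g_{xy}^2+(\rho_y-\rho_z)w_{xy}g_{xz}^2+\tfrac12\rho_xg_{yz}^2\ \ge\ \frac{\rho_yw_{xy}}{1+2\rho_yw_{xy}/\rho_x}\,g_{xy}^2,$$
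by (5). With $u=\theta_{xy}/\rho_x$, the last coefficient equals $\theta_{xy}/(u^{-1}+2u)$. By (4), it is at least $\theta_{xy}/(\ell_{xy}+3)$. ∎

Summing over triangles in (18) gives
$$Y\ge\sum_e\Big(\frac{2\sinh\ell_e}{\ell_e}+\frac{n-2}{\ell_e+3}\Big)\theta_eg_e^2.\tag{19}$$
Together with (9), this proves part 1 of Theorem B.

### 5.3 Steep edges

To replace $\log n$ by $\log(n/k)$ we also use the squares. Fix $\delta\in(0,\frac12)$. Choose $\ell_\delta\ge1$ such that, for all $\ell\ge\ell_\delta$,
$$w(2\ell)\ge e^\ell,\qquad\frac{w((1-\delta)\ell)}{(1+2\ell)^2}\ge e^{(1-2\delta)\ell},\qquad\frac1{(1-\delta)\ell}-\frac1{(1-\delta)^2\ell^2}\ge\frac{1+\delta}\ell.\tag{20}$$
Call an edge $e$ *steep* if
$$\ell_e\ge\Lambda:=\ell_\delta+\frac{\log(n/k)}{1-2\delta}.$$

**Lemma 5.** $\displaystyle(n-2)\sum_{e\text{ steep}}\theta_eg_e^2\le\frac{24}\delta\,Y.$

*Proof.* Orient each steep edge $e=(x,y)=(S+i,S+j)$ so that $\rho_x>\rho_y$. For each of the $n-k-1$ elements $q\notin x\cup y$, form the triple $(x,y,z)$ with $z=S+q$.

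Given such a triple, let $M$ be the sum of $\rho$ over all $k$-subsets of $x\cup z=z+i$. For $p\in z$, let $e_p=(z-p+i,\ z-p+j)$. Then $e_q=e$, and $e_p\parallel e$ for $p\ne q$. The vertex $z$ is a common neighbour of the endpoints of every $e_p$. Define
$$R_1=\rho_yw_{xz}g_{xz}^2+\rho_xw_{yz}g_{yz}^2,\qquad R_2=\frac Mn\,w_{xz}g_{xz}^2,$$
$$R_3=\frac{\rho_x\rho_z}M\sum_{p\in z}w_{e_p}g_{e_p}^2,\qquad R_4=\sum_{p\in z}\Phi(e,e_p),$$
where $\Phi(e,e)=0$.

**Summing over triples.**

* $\sum R_1\le2U$. Each summand of $R_1$ is a term of $U$, indexed by an edge and a common neighbour. Each such term arises from at most two triples.
* $\sum R_2\le2U$. Indeed $M\le Z_{xz}$, and each ordered pair $(x,z)$ occurs in at most $n$ triples.
* $\sum R_3\le2U$. For fixed $(z,i,j)$, the possible $x$ are distinct $k$-subsets of $z+i$, so the factors $\rho_x/M$ sum to at most $1$. Moreover, the pair $(e_p,z)$ determines $p$ and $\{i,j\}$.
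* $\sum R_4\le F$, since each pair $e'\parallel e$ occurs at most once.

So the total is at most $6Y$. Since $n-k-1\ge(n-2)/2$, it suffices to prove for each triple that
$$R_1+R_2+R_3+R_4\ge\frac\delta2\,\theta_eg_e^2.\tag{21}$$
By homogeneity, assume $\rho_x=1$. With $\ell=\ell_e$, we then have $\rho_y=e^{-\ell}$ and $\theta_e\le1/\ell\le1$.

**Case 1: $w_{xz}(\rho_y+M/n)\ge1$.** Then $R_1+R_2\ge g_{xz}^2+g_{yz}^2\ge\frac12g_e^2$, which gives (21).

**Case 2: $w_{xz}(\rho_y+M/n)<1$.** Then $w_{xz}<e^\ell\le w(2\ell)$, so $\rho_z\ge e^{-2\ell}$. Also $1/M\ge w_{xz}/n$. By (4),
$$\frac{\rho_z}M\ge\frac{\rho_zw_{xz}}n=\frac{\theta(1,\rho_z)^2}n\ge\frac1{n(1+2\ell)^2}.$$
Fix $p\in z$, and let $\lambda=\log(\rho_{z-p+i}/\rho_{z-p+j})$.

If $\lambda\ge(1-\delta)\ell$, then (20) and steepness give
$$\frac{\rho_z}M\,w_{e_p}\ge\frac{e^{(1-2\delta)\ell}}n\ge\frac1k\ge\frac{\delta\theta_e}k.$$

If $\lambda<(1-\delta)\ell$, we use the fact that
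$$\partial_1\theta_{e_p}=\int_0^1\alpha e^{-(1-\alpha)\lambda}d\alpha=\frac{\lambda-1+e^{-\lambda}}{\lambda^2}$$
is decreasing in $\lambda\in\mathbb R$. By (20), $\partial_1\theta_{e_p}\ge(1+\delta)/\ell\ge(1+\delta)\theta_e$. Hence $D(e_p;e)\ge\delta\theta_e$.

In either situation, the terms of $R_3+R_4$ indexed by $p$ sum to at least
$$\theta_e\Big[(g_e-g_{e_p})^2+\frac\delta k\,g_{e_p}^2\Big]\ge\frac\delta{2k}\,\theta_eg_e^2 ,$$
by (5). Summing over the $k$ values of $p$ proves (21). ∎

### 5.4 End of the proof of Theorem B

Apply (19) to the edges that are not steep, and Lemma 5 to the steep ones. This gives
$$(n-2)\,\mathcal A\le(\Lambda+3+24/\delta)\,Y.$$
Since $Y=2\mathcal B-n\mathcal A$,
$$\kappa-\frac n2\ge\frac{n-2}{\frac2{1-2\delta}\log(n/k)+2\ell_\delta+6+48/\delta}.$$
Choosing $\delta$ with $2/(1-2\delta)=2+\varepsilon$ proves the lower bound in part 2. The upper bound was proved in Section 5.1.

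For the final assertions, let $m=\log(n/k)\ge\log2$. Taking $\ell=m$ in part 2 gives $\kappa-n/2\le n/m$. A lower bound of the same order follows from part 2 with $\varepsilon=1$ when $n\ge3$, and from part 1 when $n=2$.

Taking $\ell=m-\log m$ gives $\kappa-n/2\le(1+o(1))\,n/(2m)$ as $m\to\infty$. The lower bound in part 2 matches this, since $\varepsilon$ is arbitrary. ∎
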